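\documentclass[10pt,twoside,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Removable sets in Carnot groups without partitions of unity}
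\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chousionis and Tyson gave Hausdorff measure criteria for a compact set to be removable for $\BMO$, H\"older and $L^p_\loc$ solutions of a homogeneous left invariant hypoelliptic equation $\cL f=0$ on a Carnot group. We give a short proof of their three theorems which uses no tiling, no partition of unity and no covering theorem. We mollify $\cL f$ with a self-similar kernel, so that each mollification is an average of the next finer one, and we stop averaging at the scales prescribed by a cover of the singular set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If a function solves a linear equation $\cL f=0$ away from a small set, and is not too irregular near that set, then it solves the equation everywhere. The appropriate notion of smallness is often given by a Hausdorff measure. This paper offers an elementary way of proving theorems of this kind, in the setting of Carnot groups.

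In Euclidean space, Carleson \cite{Car} characterized the removable sets for H\"older continuous harmonic functions, and Kaufman \cite{Kau} those for analytic functions in $\BMO$. Harvey and Polking \cite{HP} treated general linear operators, and Kr\'al \cite{Kra} studied semielliptic operators in Campanato spaces. The standard tool in the subject is the partition of unity of \cite[Lemma 3.1]{HP}. It is adapted to a family of dyadic cubes of different sizes, and comes with bounds on derivatives of every order.

The extension to Carnot groups is due to Chousionis and Tyson \cite{CT}. They obtain self-similar tiles from the theory of iterated function systems, compare the resulting net measures with Hausdorff measures, and build a Harvey--Polking partition of unity on the tiles. Boone's recent work \cite{Boo} on the corresponding capacities relies on the same machinery. We are not aware of a proof of these theorems which avoids such a partition.

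We reprove the three main theorems of \cite{CT} in full. They appear below as Theorems \ref{thm:bmo}, \ref{thm:holder} and \ref{thm:lp}. The idea is as follows. Let $u=\cL f$ be supported in $E$, and let $P_ku$ be its mollification at scale $2^{-k}$. Then $P_ku$ vanishes outside the $2^{-k}$-neighborhood of $E$, and one integration by parts bounds its size. This proves removability at once under a hypothesis on Minkowski content. The difficulty with Hausdorff measure is that different parts of $E$ must be viewed at different scales. We choose the mollifier so that $P_ku$ is exactly an average of translates of $P_{k+1}u$. The triangle inequality then gives, for any splitting $E=E_m\cup\dots\cup E_n$,
\[
\int_\G|P_mu|\le\sum_{k=m}^n\int_{\{\dist(\cdot,E_k)<2^{-k}\}}|P_ku|.
\]
This is Lemma \ref{lem:stop}, and all the removability statements follow from it. No product of cutoff functions is differentiated, and overlaps among the covering sets play no role.

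For nonremovability we use, as in \cite{CT}, the potential of a Frostman measure. One standard dyadic splitting of the kernel handles all the function classes, and the Liouville theorem and complex interpolation argument used in \cite{CT} are not needed. Apart from basic facts about Carnot groups and distributions, we quote only Folland's fundamental solution and Frostman's lemma. Both are also quoted in \cite{CT}, and both enter only in this direction.

The ingredients have precedents. Mollifiers given by infinite convolutions go back at least to Jessen and Wintner \cite{JW}. Their averaging property is used in the theory of singular stochastic PDE by Moinat and Weber \cite{MW} and by Friz and Hairer \cite[\S13.4]{FH}. Mayorcas and Singh \cite[Lemma 3.10]{MS} construct them on homogeneous groups, so Lemma \ref{lem:rho} is not new, although we include its short proof. Stopping a dyadic martingale along a cover is a familiar way to estimate Hausdorff measures; see for instance \cite{Mak}. Our contribution is to combine these two devices in Lemma \ref{lem:stop} and to use the result in place of the Harvey--Polking lemma.

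Section \ref{sec:background} fixes notation and states the two quoted results. Section \ref{sec:tools} contains the stopping inequality and the estimates for potentials. We treat $\BMO$ and H\"older solutions in Section \ref{sec:main}, and $L^p_\loc$ solutions in Section \ref{sec:main2}.

\section{Definitions and notation}\label{sec:background}

\subsection{Carnot groups}

Let $\G$ be a Carnot group with identity $0$, dilations $\delta_t$ and homogeneous dimension $Q$; see \cite{FS} for background. Its Carnot--Carath\'eodory metric has the form $d(x,y)=\|x^{-1}y\|$, where $\|\delta_tx\|=t\|x\|$, and closed bounded sets are compact. Functions in $C_c^\infty(\G)$ are Lipschitz for $d$, since their horizontal gradients are bounded. Haar measure is invariant under left translations, right translations and inversion. We normalize it so that open balls satisfy $|B(x,r)|=r^Q$. We write
\[
N(A,r)=\{x\in\G:\dist(x,A)<r\},\qquad N(\emptyset,r)=\emptyset .
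\]
For $\varphi\in C_c^\infty(\G)$, $k\in\Z$ and a measure or integrable function $\mu$, put
\[
\varphi_k(x)=2^{kQ}\varphi(\delta_{2^k}x),\qquad (\mu*g)(x)=\int g(y^{-1}x)\,d\mu(y).
\]

Throughout, $E$ is a nonempty compact subset of $\G$. Hausdorff measure $\cH^s$ and dimension refer to $d$. In particular $\cH^0$ is counting measure, and $\cH^s(E)=\infty$ for $s<0$. The letter $C$ denotes constants which do not depend on the points or scales involved.

We use Frostman's lemma for compact metric spaces \cite[Theorem 8.17]{Mat} in the following form. For $s=0$ a point mass will do.

\begin{theorem}[Frostman's lemma]\label{thm:frostman}
If $s\ge0$ and $\cH^s(E)>0$, then $E$ supports a finite positive measure $\mu\ne0$ with $\mu(B(x,r))\le r^s$ for all $x\in\G$ and $r>0$.
\end{theorem}

\subsection{Left invariant homogeneous operators}

We fix a left invariant differential operator $\cL$ which is homogeneous of degree $\la\ge1$, that is, $\cL(\varphi\circ\delta_t)=t^\la(\cL\varphi)\circ\delta_t$. Such an operator is a linear combination of products of $\la$ left invariant horizontal vector fields. Hence $\cL$ annihilates constants, and its transpose $\cL^t$ is again left invariant and homogeneous of degree $\la$. Scalars may be taken real throughout or complex throughout.

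\begin{theorem}[Folland {\cite[Theorem 2.1]{Fol}}]\label{thm:folland}
Suppose that $\la<Q$ and that $\cL$ and $\cL^t$ are hypoelliptic. Then there is $\Gamma\in L^1_\loc(\G)\cap C^\infty(\G\setminus\{0\})$ such that $\Gamma\circ\delta_t=t^{\la-Q}\Gamma$ for all $t>0$ and $\cL\Gamma$ is the unit point mass at $0$.
\end{theorem}

\begin{definition}
Let $\cF$ be a class of locally integrable functions, and let $\Omega\supset E$ be open. We call $E$ \emph{removable for $\cF$ $\cL$-solutions} if every $f\in\cF(\Omega)$ with $\cL f=0$ in $\Omega\setminus E$ satisfies $\cL f=0$ in $\Omega$, in the sense of distributions.
\end{definition}

Our results hold for each choice of $\Omega$, because the functions witnessing nonremovability will be defined on all of $\G$. When $\cL f=0$ in $\Omega\setminus E$, we extend $\cL f$ by zero and regard it as a distribution on $\G$ supported in $E$.

\section{Self-similar mollifiers and potentials in Carnot groups}\label{sec:tools}

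\subsection{A self-similar mollifier}

\begin{lemma}\label{lem:rho}
There are probability densities $\sigma\in C_c^\infty(B(0,\frac12))$ and $\rho\in C_c^\infty(B(0,1))$ such that $\rho_k=\sigma_k*\rho_{k+1}$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
Take any such $\sigma$, and independent random points $Y_0,Y_1,\dots$ of $\G$ with density $\sigma$. Let $a=\max\{\|y\|:y\in\supp\sigma\}<\frac12$. By the triangle inequality the product
\[
Z=Y_0\cdot\delta_{1/2}(Y_1)\cdot\delta_{1/4}(Y_2)\cdots
\]
converges, and $\|Z\|\le 2a<1$. We have $Z=Y_0W$, where $W$ is independent of $Y_0$ and has the law of $\delta_{1/2}Z$. Thus $Z$ has the density $\rho(z)=\mathbb E\,\sigma(zW^{-1})$, which is smooth because $W$ is bounded. It follows that $W$ has density $\rho_1$, so $\rho=\sigma*\rho_1$. Now dilate.
\end{proof}

For a compactly supported distribution $u$, define the smooth functions
\[
P_ku(x)=\ang{u,\rho_k(x^{-1}\,\cdot\,)}.
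\]
They vanish outside $N(\supp u,2^{-k})$. As for any mollifier, $\int (P_ku)\psi=\ang{u,\psi*\rho_k}\to\ang{u,\psi}$ as $k\to\infty$, for every test function $\psi$. By the Riesz representation theorem,
\begin{equation}\label{eq:riesz}
\text{if }\ \liminf_{m\to\infty}\|P_mu\|_1\le b<\infty,\ \text{ then $u$ is a measure of total variation at most $b$.}
\end{equation}
Lemma \ref{lem:rho} says that $\rho_k(x^{-1}z)=\int\rho_{k+1}((xy)^{-1}z)\,\sigma_k(y)\,dy$. Applying $u$ in the variable $z$, we obtain the averaging identity
\begin{equation}\label{eq:mean}
P_ku(x)=\int P_{k+1}u(xy)\,\sigma_k(y)\,dy .
\end{equation}

Suppose now that $u=\cL f$ with $f\in L^1_\loc(\Omega)$, and that $B(x,2^{-k})\subset\Omega$. For every constant $c$ we have $u=\cL(f-c)$, and so
\[
P_ku(x)=2^{k\la}\int (f(z)-c)\,(\cL^t\rho)_k(x^{-1}z)\,dz .
\]
Therefore
\begin{equation}\label{eq:size}
|P_ku(x)|\le C\,2^{k\la}\,\omega_f(x,2^{-k}),\qquad\text{where}\quad
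\omega_f(x,r):=\inf_c\,r^{-Q}\!\int_{B(x,r)}|f-c| .
\end{equation}

\subsection{The stopping inequality}

The next lemma replaces the partition of unity.

\begin{lemma}[Stopping inequality]\label{lem:stop}
Let $u$ be a distribution with compact support contained in $E_m\cup\dots\cup E_n$, and let $A_k=N(E_k,2^{-k})$. Then
\[
\|P_mu\|_1\le\sum_{k=m}^n\int_{A_k}|P_ku| .
\]
\end{lemma}

\begin{proof}
Let $G_k$ be the set of points at distance at least $2^{-k}$ from $E_m\cup\dots\cup E_k$. Suppose that $m\le k<n$, $x\in G_k$ and $y\in\supp\sigma_k$. Since $d(x,xy)<2^{-k-1}$, the point $xy$ is at distance at least $2^{-k-1}$ from $E_m\cup\dots\cup E_k$. Hence it lies in $A_{k+1}$ or in $G_{k+1}$. By \eqref{eq:mean} and the right invariance of Haar measure,
\[
\int_{G_k}|P_ku|\le\int\sigma_k(y)\int_{G_k\cdot y}|P_{k+1}u(z)|\,dz\,dy
\le\int_{A_{k+1}}|P_{k+1}u|+\int_{G_{k+1}}|P_{k+1}u| .
\]
Start from $\G=A_m\cup G_m$ and apply this for $k=m,\dots,n-1$. The last term, $\int_{G_n}|P_nu|$, is zero because $G_n$ is disjoint from $N(\supp u,2^{-n})$.
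\end{proof}

\begin{remark}
By \eqref{eq:mean}, $P_ku(Z_k)$ is a martingale along the random walk $Z_{k+1}=Z_k\cdot\delta_{2^{-k}}(Y_k)$. The lemma amounts to stopping it at the first $k$ with $Z_k\in A_k$.
\end{remark}

The sets $E_k$ will come from sorting a cover of $E$ by size.

\begin{lemma}\label{lem:cover}
Let $s\ge0$ and $\cH^s(E)<\infty$. For each $m\ge1$ there is a splitting $E=E_m\cup\dots\cup E_n$ such that the sets $V_k=N(E_k,2^{1-k})$ satisfy
\begin{equation}\label{eq:cover}
\sum_{k=m}^n2^{k(Q-s)}|V_k|\le 3^Q\bigl(2^s\cH^s(E)+2^{-m}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $s=0$, take $E_m=E$. If $s>0$, let $\ve>0$ and cover $E$ by nonempty sets $S_1,S_2,\ldots\subset E$ of diameter less than $2^{-m}$, with $\sum(\diam S_i)^s\le\cH^s(E)+\ve$. Choose $x_i\in S_i$ and integers $k_i\ge m$ such that
\[
\diam S_i<2^{-k_i},\qquad 2^{-k_is}\le(2\diam S_i)^s+2^{-i}\ve .
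\]
Finitely many of the balls $B(x_i,2^{-k_i})$ cover $E$. Let $E_k$ be the part of $E$ covered by those among them with $k_i=k$. Then $V_k$ is covered by the concentric balls of radius $3\cdot2^{-k}$. So the sum in \eqref{eq:cover} is at most $3^Q\sum_i2^{-k_is}$, and it remains to take $\ve$ small.
\end{proof}

\subsection{Potentials of Frostman measures}

\begin{lemma}\label{lem:pot}
Suppose that $\la<Q$ and that $\cL$ and $\cL^t$ are hypoelliptic. Let $\mu$ and $s$ be as in Theorem \ref{thm:frostman}, and put $\gamma=s-Q+\la$. Then $f=\mu*\Gamma$ is locally integrable and $\cL f=\mu$. Moreover $f=\sum_{j\in\Z}f^j$ in $L^1_\loc(\G)$, where $\sum_{j<0}\|f^j\|_\infty<\infty$ and
\begin{align}
\|f^j\|_\infty&\le C2^{-j\gamma},\label{eq:sup}\\
|f^j(x)-f^j(x')|&\le C2^{j(1-\gamma)}d(x,x')&&\text{for all }x,x'\in\G,\label{eq:lip}\\
\int_S|f^j|&\le C2^{-j\la}\mu(N(S,2^{-j}))&&\text{for all Borel sets }S.\label{eq:L1}
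\end{align}
\end{lemma}

\begin{proof}
By Fubini's theorem $f\in L^1_\loc(\G)$. By left invariance, for every test function $\psi$,
\[
\int f\,\cL^t\psi=\iint\Gamma(z)\,(\cL^t\psi)(yz)\,dz\,d\mu(y)=\int\psi\,d\mu .
\]
Choose $\eta\in C_c^\infty(B(0,1))$ equal to $1$ near $0$, and let $\varphi=(\eta-\eta\circ\delta_2)\Gamma\in C_c^\infty(B(0,1))$. Homogeneity gives $2^{-j\la}\varphi_j=(\eta\circ\delta_{2^j}-\eta\circ\delta_{2^{j+1}})\Gamma$. The sum of these functions telescopes, and converges to $\Gamma$ in $L^1_\loc$. Thus $f=\sum_jf^j$ with
\[
f^j(x)=2^{j(Q-\la)}\int\varphi\bigl(\delta_{2^j}(y^{-1}x)\bigr)\,d\mu(y).
\]
As a function of $x$, the integrand is supported in $B(y,2^{-j})$, is bounded by $C$, and is $C2^j$-Lipschitz. Hence
\[
|f^j(x)|\le C2^{j(Q-\la)}\mu(B(x,2^{-j})).
\]
This gives \eqref{eq:sup}. It gives the summability over $j<0$, since $\mu$ is finite and $\la<Q$. Integrating it over $S$ gives \eqref{eq:L1}. Finally, only points $y\in B(x,2^{-j})\cup B(x',2^{-j})$ contribute to $f^j(x)-f^j(x')$. This set has $\mu$-measure at most $2\cdot2^{-js}$, and \eqref{eq:lip} follows.
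\end{proof}

Since $\mu\ne0$ is supported in $E$, this function $f$ shows that $E$ is not removable for any class containing $f$.

\section{Removable sets for $\BMO$ and H\"older continuous $\cL$-solutions}\label{sec:main}

\begin{definition}
A function $f\in L^1_\loc(\Omega)$ lies in $\BMO(\Omega)$ if $\omega_f(x,r)$ is bounded over all balls $B(x,r)\subset\Omega$. For $0<\gamma<1$, it lies in $\Lip_\gamma(\Omega)$ if $|f(x)-f(y)|\le Cd(x,y)^\gamma$ for all $x,y\in\Omega$.
\end{definition}

The following estimate covers both classes, as well as bounded functions.

\begin{proposition}\label{prop:main}
Let $s=Q-\la+\gamma\ge0$ and $\cH^s(E)<\infty$. Let $f\in L^1_\loc(\Omega)$ satisfy $\cL f=0$ in $\Omega\setminus E$. Suppose that $\omega_f(x,r)\le Mr^\gamma$ for all sufficiently small $r$ and all $x\in N(E,r)$. Then $\cL f$ is a measure supported in $E$, of total variation at most $CM\cH^s(E)$. Here $C$ depends only on $\G$, $\cL$ and $s$.
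\end{proposition}

\begin{proof}
Let $u=\cL f$. For large $m$, split $E$ as in Lemma \ref{lem:cover}. By \eqref{eq:size}, on the set $A_k\subset V_k$ we have $|P_ku|\le CM2^{k(\la-\gamma)}=CM2^{k(Q-s)}$. Lemma \ref{lem:stop} and \eqref{eq:cover} give
\[
\|P_mu\|_1\le CM\sum_{k=m}^n2^{k(Q-s)}|V_k|\le CM\bigl(\cH^s(E)+2^{-m}\bigr).
\]
Now apply \eqref{eq:riesz}.
\end{proof}

\begin{theorem}[\cite{CT}]\label{thm:bmo}
Suppose that $1\le\la<Q$ and that $\cL$ and $\cL^t$ are hypoelliptic. Then $E$ is removable for $\BMO$ $\cL$-solutions if and only if $\cH^{Q-\la}(E)=0$.
\end{theorem}

\begin{proof}
If $\cH^{Q-\la}(E)=0$, apply Proposition \ref{prop:main} with $\gamma=0$.

Otherwise take $f$ from Lemma \ref{lem:pot} with $s=Q-\la$, so that $\gamma=0$. Given a ball $B=B(x,r)$, let $c=\sum_{2^jr<1}f^j(x)$. We use \eqref{eq:lip} when $2^jr<1$. When $2^jr\ge1$ we use \eqref{eq:L1} and $\mu(N(B,2^{-j}))\le(2r)^{Q-\la}$. This gives
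\[
r^{-Q}\int_B|f-c|\le C\sum_{2^jr<1}2^jr+C\sum_{2^jr\ge1}(2^jr)^{-\la}\le C .
\]
Thus $f\in\BMO(\G)$, and $E$ is not removable.
\end{proof}

\begin{theorem}[\cite{CT}]\label{thm:holder}
Suppose that $1\le\la<Q$ and that $\cL$ and $\cL^t$ are hypoelliptic, and let $0<\gamma<1$. Then $E$ is removable for $\Lip_\gamma$ $\cL$-solutions if and only if $\cH^{Q-\la+\gamma}(E)=0$.
\end{theorem}

\begin{proof}
If $f\in\Lip_\gamma(\Omega)$, the choice $c=f(x)$ shows that $\omega_f(x,r)\le Cr^\gamma$. So Proposition \ref{prop:main} gives removability when $\cH^{Q-\la+\gamma}(E)=0$.

Otherwise take $f$ from Lemma \ref{lem:pot} with $s=Q-\la+\gamma$. The series $\sum f^j$ converges uniformly, and we identify $f$ with its sum. If $r=d(x,x')>0$, then \eqref{eq:lip} and \eqref{eq:sup} give
\[
|f(x)-f(x')|\le C\sum_{2^jr<1}2^{j(1-\gamma)}r+C\sum_{2^jr\ge1}2^{-j\gamma}\le Cr^\gamma .
\]
Thus $f\in\Lip_\gamma(\G)$, and $E$ is not removable.
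\end{proof}

\section{Removable sets for $L^p_\loc$ $\cL$-solutions}\label{sec:main2}

We write $p'$ for the exponent conjugate to $p$.

\begin{theorem}[\cite{CT}]\label{thm:lp}
Suppose that $1\le\la<Q$ and that $\cL$ and $\cL^t$ are hypoelliptic, and let $1<p<\infty$.
\begin{enumerate}
\item If $\cH^{Q-\la p'}(E)<\infty$, then $E$ is removable for $L^p_\loc$ $\cL$-solutions.
\item If $\dim E>Q-\la p'$, then $E$ is not removable for $L^p_\loc$ $\cL$-solutions.
\item If $\cH^{Q-\la}(E)=0$, then $E$ is removable for $L^\infty_\loc$ $\cL$-solutions.
\item If $\dim E>Q-\la$, then $E$ is not removable for $L^\infty_\loc$ $\cL$-solutions.
\item If $\cH^{Q-\la}(E)<\infty$, and $f\in L^\infty_\loc(\Omega)$ satisfies $\cL f=0$ in $\Omega\setminus E$, then $\cL f$ is a measure supported in $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (3) and (5) follow from Proposition \ref{prop:main} with $\gamma=0$, where $M$ is a bound for $|f|$ near $E$.

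We prove (1). Put $s=Q-\la p'$. The hypothesis forces $s\ge0$, and $|E|=0$ because $s<Q$. Let $f\in L^p_\loc(\Omega)$, and suppose that $u=\cL f$ is supported in $E$. For large $m$, split $E$ as in Lemma \ref{lem:cover}. If $x\in A_k$, then $B(x,2^{-k})\subset V_k$. So \eqref{eq:size} with $c=0$ and Fubini's theorem give $\int_{A_k}|P_ku|\le C2^{k\la}\int_{V_k}|f|$. By Lemma \ref{lem:stop},
\[
\|P_mu\|_1\le C\int|f|\,w,\qquad\text{where}\quad w=\sum_{k=m}^n2^{k\la}\chi_{V_k}.
\]
At each point, this sum of distinct powers of $2^\la$ is at most twice its largest term. Since $\la p'=Q-s$, it follows from \eqref{eq:cover} that
\[
\int w^{p'}\le2^{p'}\sum_{k=m}^n2^{k(Q-s)}|V_k|\le C\bigl(\cH^s(E)+1\bigr).
\]
Also $w$ vanishes outside $N(E,2^{1-m})$. H\"older's inequality yields
\[
\|P_mu\|_1\le C\,\|f\|_{L^p(N(E,2^{1-m}))}\bigl(\cH^s(E)+1\bigr)^{1/p'} .
\]
The right side tends to $0$ as $m\to\infty$, because $p<\infty$ and the sets $N(E,2^{1-m})$ decrease to the null set $E$. By \eqref{eq:riesz}, $u=0$.

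We prove (2) and (4) together, allowing $p=\infty$ and $p'=1$. Choose $s\ge0$ with $s>Q-\la p'$ and $\cH^s(E)>0$; if $Q-\la p'<0$, take $s=0$. Let $f$ be as in Lemma \ref{lem:pot}. By \eqref{eq:sup} and by \eqref{eq:L1} with $S=\G$,
\[
\|f^j\|_p\le\|f^j\|_1^{1/p}\,\|f^j\|_\infty^{1/p'}\le C2^{-j\theta},\qquad
\theta=\frac\la p+\frac\gamma{p'}=\frac{s-(Q-\la p')}{p'}>0 .
\]
Hence $\sum_{j\ge0}f^j\in L^p(\G)$, while $\sum_{j<0}f^j$ is bounded. Thus $f\in L^p_\loc(\G)$, and $E$ is not removable.
\end{proof}

We end by indicating how the supplementary removability statements of \cite[Section 5]{CT} fit into this argument.

\begin{remarks}
(1) If $f$ is continuous, then Proposition \ref{prop:main} applies with $\gamma=0$ and every $M>0$, by uniform continuity near $E$. So compact sets of finite $\cH^{Q-\la}$ measure are removable for continuous $\cL$-solutions.

(2) For an integer $0<\ell<\la$, write $\cL=\sum_\alpha\cL_\alpha X_\alpha$. Here the $X_\alpha$ are products of $\ell$ horizontal vector fields, and the $\cL_\alpha$ are left invariant and homogeneous of degree $\la-\ell$. If the functions $X_\alpha f$ are locally integrable, the proof of \eqref{eq:size} gives
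\[
|P_k(\cL f)(x)|\le C2^{k(\la-\ell)}\sum_\alpha\omega_{X_\alpha f}(x,2^{-k}).
\]
The proofs of removability use $f$ only through this estimate. They therefore apply with $\la-\ell$ in place of $\la$ when the hypotheses are imposed on the derivatives $X_\alpha f$. This covers the classes $W^{\ell,p}_{H,\loc}$, $C^\ell_H$ and $C^{\ell,\gamma}_H$ considered in \cite{CT}.

(3) The proofs of removability do not use hypoellipticity. That assumption serves only to provide $\Gamma$, and to ensure that distributional solutions are smooth.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{Boo} Z. Boone, \emph{Capacities characterizing removable sets for various function spaces in Carnot groups}, arXiv:2512.17167.

\bibitem{Car} L. Carleson, \emph{Removable singularities of continuous harmonic functions in $R^m$}, Math. Scand. \textbf{12} (1963), 15--18.

\bibitem{CT} V. Chousionis and J. T. Tyson, \emph{Removable sets for homogeneous linear PDE in Carnot groups}, arXiv:1305.5300.

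\bibitem{Fol} G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. \textbf{13} (1975), 161--207.

\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

\bibitem{FH} P. K. Friz and M. Hairer, \emph{A course on rough paths}, 2nd ed., Springer, 2020.

\bibitem{HP} R. Harvey and J. Polking, \emph{Removable singularities of solutions of linear partial differential equations}, Acta Math. \textbf{125} (1970), 39--56.

\bibitem{JW} B. Jessen and A. Wintner, \emph{Distribution functions and the Riemann zeta function}, Trans. Amer. Math. Soc. \textbf{38} (1935), 48--88.

\bibitem{Kau} R. Kaufman, \emph{Hausdorff measure, BMO, and analytic functions}, Pacific J. Math. \textbf{102} (1982), 369--371.

\bibitem{Kra} J. Kr\'al, \emph{Semielliptic singularities}, \v{C}asopis P\v{e}st. Mat. \textbf{109} (1984), 304--322.

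\bibitem{Mak} N. G. Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. \textbf{1} (1990), 1--56.

\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{MS} A. Mayorcas and H. Singh, \emph{Singular SPDEs on homogeneous Lie groups}, arXiv:2301.05121.

\bibitem{MW} A. Moinat and H. Weber, \emph{Space-time localisation for the dynamic $\Phi^4_3$ model}, arXiv:1811.05764.

\end{thebibliography}

\end{document}
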